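\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Prym--Tyurin varieties and fixed points]{Prym--Tyurin varieties from correspondences with few fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kanev's criterion for Prym--Tyurin varieties of exponent $q$ holds for every correspondence with fewer than $2q$ fixed points, whatever their position and multiplicities. This is part of a criterion which also contains Ortega's theorem, and it is optimal for every even $q$. We enlarge the range for all odd $q$, and reach the optimal bound when $q$ has a prime factor at most $7$ or the abelian variety has no repeated isogeny factor.
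\end{abstract}

\maketitle

\section{Introduction}

Let $(J,\Theta)$ be the Jacobian of a smooth connected complex projective curve $C$ of genus $g$. An abelian subvariety $i:P\hookrightarrow J$ is called a Prym--Tyurin variety of exponent $q$ when $i^*\Theta\equiv q\Xi$ for some principal polarization $\Xi$ of $P$.

In this paper $D$ is an effective divisor on $C\times C$ which is invariant under the exchange of the factors and does not contain the diagonal $\Delta$. Its fixed points form the divisor $F=D|_\Delta$ on $C$, whose degree is an even number $2n$. We always assume that the endomorphism $\gamma$ of $J$ induced by $D$ satisfies
\begin{equation}\label{quadratic}
(1-\gamma)(\gamma+q-1)=0,\qquad q\geq 2,
\end{equation}
and that $P:=\im(1-\gamma)$ is not zero. By a \emph{clique} we mean a possibly empty set of points $p_1,\dots,p_k$, each of multiplicity one in $F$, such that $(p_a,p_b)\in D$ for all $a,b$.

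Kanev \cite{Kanev} proved that $P$ is a Prym--Tyurin variety of exponent $q$ if $n=0$. Ortega \cite[Theorem 1.1]{Ortega} reached the same conclusion when $n$ of the $2n$ fixed points form a clique. Both also find theta divisors with $i^*\Theta=q\Xi$. The later constructions in \cite{CLRR,CLRR2} use correspondences without fixed points, and polarization types are computed for particular families in \cite{KL}. We know of no general criterion beyond Ortega's. Our main result replaces her condition by an inequality, which gets weaker as $q$ grows.

\begin{The}\label{main}
Suppose that $D$ has $2n$ fixed points, counted with multiplicity, and a clique of $k\geq0$ points. If
\[
e:=\min\{n,\,2(n-k)\}<q,
\]
then $P$ is a Prym--Tyurin variety of exponent $q$, and there are theta divisors $\Theta$ on $J$ and $\Xi$ on $P$ with $i^*\Theta\geq(q-e)\Xi$.

In particular, $P$ is a Prym--Tyurin variety of exponent $q$ whenever $D$ has fewer than $2q$ fixed points.
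\end{The}

The theorems of Kanev and Ortega are the case $e=0$. There the inequality of divisors is an equality, since its two sides have the same class. For odd exponents we can allow more fixed points. Let $\ell$ denote the smallest prime factor of $q$.

\begin{The}\label{odd}
Suppose that $n<2q(1-1/\ell)$. Then $P$ is a Prym--Tyurin variety of exponent $q$ in each of the following cases:

a) $\ell\leq7$;

b) $P$ is isogenous to a product of pairwise non-isogenous simple abelian varieties;

c) $n<12q/7$.
\end{The}

\begin{The}\label{sharp}
For every $q\geq2$ there is a correspondence as above with $n=2q(1-1/\ell)$ and a clique of $q/\ell$ points, such that $P$ satisfies b) and is not a Prym--Tyurin variety of exponent $q$. If $q$ is not prime, this $P$ is not a Prym--Tyurin variety of any exponent for $C$.
\end{The}

\begin{Rmk}
For even $q$ these examples have $n=2(n-k)=q$, so neither of the two inequalities in Theorem \ref{main} can be relaxed. The bound of Theorem \ref{odd} is optimal in the cases a) and b). We have not been able to prove Theorem \ref{odd} without one of a), b), c). What is left open is the range $12q/7\leq n<2q(1-1/\ell)$ when $\ell\geq11$ and $P$ has a repeated isogeny factor. Its first instance is $q=11$, $n=19$.
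\end{Rmk}

The starting point of the proofs is Kanev's identity of line bundles, which Ortega uses as well. We turn it into a reproducing kernel, analogous to the Szeg\H{o} kernel \cite{Fay}. Its residues at the fixed points bound the first Chern class of a Picard sheaf in terms of $n$, while Riemann--Roch computes this class in terms of $q$.

\section{The dual of the subvariety}

We identify $J$ with its dual by means of $\Theta$. Put $A=\widehat P$, so that $\widehat A=P$, and let $\hat\imath:J\to A$ be the dual of $i$.

\begin{Pro}[cf.\ {\cite[Section 12.1]{BL}}]\label{dual}
There is an ample line bundle $L$ on $A$ whose isogeny $\phi=\phi_L:A\to P$ satisfies
\[
1-\gamma=i\circ\phi\circ\hat\imath,\qquad \phi^*i^*\Theta\equiv qL .
\]
Every prime factor of $h:=h^0(L)$ divides $q$. If $h=1$, then $P$ is a Prym--Tyurin variety of exponent $q$.
\end{Pro}

\begin{proof}
The endomorphism $1-\gamma$ is symmetric and factors through $i$, so it also factors through $\hat\imath$. This defines $\phi$. By \eqref{quadratic}, $1-\gamma$ is multiplication by $q$ on $P$, that is, $\phi\circ\phi_{i^*\Theta}=q_P$. Thus $\phi=q\,\phi_{i^*\Theta}^{-1}$ is given by a positive definite hermitian form, and so it is a polarization $\phi_L$. The polarization $\phi^*i^*\Theta$ is given by $\phi\,\phi_{i^*\Theta}\,\phi=q\phi$. Finally, $\ker\phi$ has order $h^2$ and is killed by $q$.
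\end{proof}

Let $H=H^0(A,L)$, and let $U\subset A$ be the complement of the base locus of $|L|$. By the Decomposition Theorem \cite[Theorem 4.3.1]{BL},
\begin{equation}\label{decomposition}
(A,L)=(A_0,L_0)\times\prod_{j\geq1}(A_j,\cO(\Xi_j)),
\end{equation}
where $|L_0|$ has no fixed component and the $\Xi_j$ are irreducible theta divisors. Their pull-backs to $A$, again denoted by $\Xi_j$, are the fixed components of $|L|$. We have $h^0(L_0)=h$, and $h=1$ if and only if $A_0=0$.

Let $\alpha:C\to J$ be an Abel--Jacobi map and $u=\hat\imath\circ\alpha:C\to A$. Since $\alpha^*=-\phi_\Theta^{-1}$ \cite[Section 11.3]{BL}, the map $u^*:\pic^0(A)=P\to J$ equals $-i$. Let $\Lambda$ be the bi-additive line bundle $(\mathrm{pr}_1+\mathrm{pr}_2)^*L\otimes \mathrm{pr}_1^*L^{-1}\otimes \mathrm{pr}_2^*L^{-1}$ on $A\times A$, and put $\cP=(1\times u)^*\Lambda$. Then $\cP$ is the pull-back to $A\times C$ of the normalized Poincar\'e bundle of $C$ under $-i\phi:A\to J$. For $\eta\in\pic(C)$ and $z\in A$ we write
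\[
\eta_z=\eta\otimes\cP|_{\{z\}\times C},\qquad R^j(\eta)=R^j\mathrm{pr}_{A*}(\cP\otimes\eta).
\]
The derived direct image of the Poincar\'e bundle has first Chern class $-\Theta$ \cite[Chapters VII and VIII]{ACGH}. By Proposition \ref{dual} we get
\begin{equation}\label{GRR}
c_1(R^0(\eta))-c_1(R^1(\eta))\equiv -qL .
\end{equation}
We shall use repeatedly that an effective divisor on an abelian variety is nef.

\section{The proof of the criterion}

We keep the notation of Theorem \ref{main}. The assumption $e<q$ is not needed for the proposition and the lemmas of this section.

\begin{Pro}\label{key}
There is a line bundle $\eta$ on $C$ such that $h^1(\eta_z)=0$ for all $z\in U$ and $c_1(R^0(\eta))+eL$ is nef.
\end{Pro}

\begin{proof}[Proof of Theorem \ref{main}]
The sheaf $R^1(\eta)$ is supported on the base locus of $|L|$, so its cycle in codimension one has the form $R=\sum r_j\Xi_j$. By \eqref{GRR} and Proposition \ref{key}, $R-(q-e)L$ is nef. Since $e<q$, the divisor $R$ is ample. But $R$ is trivial on $A_0$, hence $A_0=0$ and $h=1$. So $P$ is a Prym--Tyurin variety of exponent $q$. Restricting to $A_j$, we also find $r_j\geq q-e$.

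Fix $z_0\in U$. By subtracting general points from $\eta$ we obtain a line bundle $\eta'\subset\eta$ of degree $g-1$ with $h^1(\eta'_{z_0})=0$. Consider the theta divisor $\Theta=\{\xi\in J\mid h^1(\eta'\otimes\xi)>0\}$. By its determinantal description, its pull-back under $-i\phi$ is the cycle of $R^1(\eta')$ in codimension one. As $R^1(\eta')$ surjects onto $R^1(\eta)$, this pull-back is at least $R\geq(q-e)\sum\Xi_j$. We take for $\Xi$ the image of $\sum\Xi_j$ under the isomorphism $-\phi$.
\end{proof}

Define $\delta:A\times C\times C\to A$ by $\delta(z,x,y)=z+u(x)-u(y)$. The next lemma is a form of Kanev's identity; compare \cite[Lemma 12.9.4]{BL} and \cite[Section 3]{Ortega}. Subscripts indicate the factors from which a bundle is pulled back.

\begin{Lem}\label{identity}
There are line bundles $\varepsilon,\varepsilon'$ of degree $g-1+n$ on $C$ and an isomorphism
\begin{equation}\label{iso}
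\delta^*L\otimes\cO(D)\simeq L_{1}\otimes(\cP\otimes\varepsilon)_{12}\otimes(\cP^{-1}\otimes\varepsilon')_{13}\otimes\cO(\Delta).
\end{equation}
Its restriction to $A\times\Delta$ gives an isomorphism $\varepsilon\otimes\varepsilon'\simeq K_C(F)$.
\end{Lem}

\begin{proof}
Let $\delta_0(x,y)=u(x)-u(y)$. The restriction of $\delta_0^*L$ to $\{x\}\times C$ is $(-u)^*L\otimes i\phi(u(x))$. So the correspondence $\delta_0^*L$ induces $i\phi\hat\imath=1-\gamma$, and $\delta_0^*L(D-\Delta)$ induces zero. The latter bundle is therefore of the form $\varepsilon\boxtimes\varepsilon'$ \cite[Theorem 11.5.1]{BL}. Its numerical class is invariant under the exchange of the factors, so $\deg\varepsilon=\deg\varepsilon'$. Its restriction to $\Delta$ is $K_C(F)$, which gives the degree. Now \eqref{iso} follows from the bi-additivity of $\Lambda$.
\end{proof}

For $\theta\in H$, let $S_\theta$ be the section of the right hand side of \eqref{iso} given by the product of $\delta^*\theta$ and the canonical section of $\cO(D)$. Fix $z\in A$ and $x\notin F$, and let $v$ be a local section of $\varepsilon_z$. Then $S_\theta(z,x,y)v(y)$ is a differential form in $y$, with values in the fibre $L(z)\otimes\varepsilon_z(x)$ and poles bounded by $F+x$. By our choice of the isomorphism $\varepsilon\otimes\varepsilon'\simeq K_C(F)$,
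\begin{equation}\label{residue}
\Res_{y=x}S_\theta(z,x,y)v(y)=\theta(z)v(x).
\end{equation}
Put
\[
V=R^0(\varepsilon),\qquad \cF=\mathrm{pr}_{A*}\big((\cP\otimes\varepsilon)|_{A\times F}\big).
\]
Filtering the subscheme $F$, we see that $\cF$ is a successive extension of $2n$ line bundles in $\pic^0(A)$.

\begin{Lem}\label{projector}
There are homomorphisms $\Pi_\theta:\cF\to V\otimes L$, linear in $\theta\in H$, such that $\Pi_\theta(v|_F)=v\otimes\theta$ for every local section $v$ of $V$. For $z\in U$ we have $h^1(\varepsilon_z)=0$, and $V|_U$ is a subbundle of $\cF|_U$ of rank $n$.
\end{Lem}

\begin{proof}
Given a section of $\varepsilon_z|_F$, lift it to a section $v$ of $\varepsilon_z$ near $F$ and set
\[
\Pi_\theta(v)(x)=-\sum_{p\in \operatorname{Supp}F}\Res_{y=p}S_\theta(z,x,y)v(y),\qquad x\notin F.
\]
This does not depend on the lift, because the poles are bounded by $F$. Let $x$ approach a point $p$ of $F$. The sum of the residues at $y=p$ and $y=x$ is an integral over a fixed small circle around $p$, so it is holomorphic in $x$. By \eqref{residue} the residue at $y=x$ is holomorphic in $x$ too. Hence $\Pi_\theta(v)$ extends holomorphically to $C$. The same integrals show that it is holomorphic in $(z,x)$ when $v$ varies holomorphically with $z$. This defines $\Pi_\theta$. If $v$ is defined on all of $C$, the residue theorem and \eqref{residue} give $\Pi_\theta(v)=\theta(z)v$.

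Suppose that $\theta(z)\neq0$. Then the last formula shows that $H^0(\varepsilon_z)\to H^0(\varepsilon_z|_F)$ is injective. Let $w\in H^0(K_C\otimes\varepsilon_z^{-1})$ and $y\notin F$. The form $w(x)S_\theta(z,x,y)$ in the variable $x$ has at most a simple pole at $x=y$, where its residue is a nonzero multiple of $w(y)$. Therefore $w=0$, and $h^1(\varepsilon_z)=0$ by Serre duality. The last assertion follows by Riemann--Roch and base change.
\end{proof}

Let $B=p_1+\dots+p_k$ be the divisor of the clique. Its points are simple in $F$, so $\cF_B=\mathrm{pr}_{A*}((\cP\otimes\varepsilon)|_{A\times B})$ is a direct summand of $\cF$. Let $\rho:V\to\cF_B$ be the restriction map.

\begin{Lem}\label{half}
On $\cF_B$ the map $\rho\circ\Pi_\theta$ is multiplication by $\theta/2$.
\end{Lem}

\begin{proof}
Let $v$ be an element of a fibre of $\cF_B$ supported at $p_b$. For $a\neq b$ the kernel $S_\theta$ vanishes at $(x,y)=(p_a,p_b)\in D$, so $\Pi_\theta(v)(p_a)=0$.

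Choose a coordinate centred at $p_b$ and a local equation $s(x,y)$ of $D$. The quotient $s(y,x)/s(x,y)$ is a unit, and it equals $1$ on the diagonal because $\Delta\not\subset D$. So the linear part of $s$ is $c(x+y)$, and $c\neq0$ since $p_b$ is simple in $F$. In local trivializations, \eqref{residue} gives
\[
S_\theta(z,x,y)v(y)=\frac{s(x,y)}{s(y,y)}\,\frac{f(x,y)\,dy}{y-x},
\]
with $f$ holomorphic and $f(x,x)=\theta(z)v(x)$. Hence
\[
\Pi_\theta(v)(x)=\frac{s(x,0)f(x,0)}{2cx},
\]
whose value at $x=0$ is $\theta(z)v(0)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\mathcal E$ be a torsion free sheaf of rank $r$ with a generically surjective map $\cF\to\mathcal E$. Then $c_1(\mathcal E)$ is nef. Indeed, $\bigwedge^r\cF\to\det\mathcal E$ is not zero, and $\bigwedge^r\cF$ is a successive extension of line bundles in $\pic^0(A)$. One of these has a nonzero map to $\det\mathcal E$.

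Fix $\theta\neq0$. If $e=n$ we take $\eta=\varepsilon$. By Lemma \ref{projector} the map $\Pi_\theta:\cF\to V\otimes L$ is generically surjective, so $c_1(V)+nL$ is nef.

If $e=2(n-k)$ we take $\eta=\varepsilon(-B)$, so that $R^0(\eta)=\ker\rho$. By Lemma \ref{half}, $\rho$ is surjective over $U$. Thus $h^1(\eta_z)=0$ for $z\in U$, and $R^0(\eta)$ has rank $n-k$. The map
\[
\theta\,\Pi_\theta-2\,\Pi_\theta\circ\rho\circ\Pi_\theta:\ \cF\longrightarrow V\otimes L^2
\]
takes values in $R^0(\eta)\otimes L^2$, again by Lemma \ref{half}. On $R^0(\eta)\subset\cF$ it is multiplication by $\theta^2$. So it is generically surjective onto $R^0(\eta)\otimes L^2$, and $c_1(R^0(\eta))+2(n-k)L$ is nef.
\end{proof}

\section{Odd exponents}

In this section we assume $h>1$ and bound $n$ from below. Let $Q$ be the cokernel of the map $L^{-1}\to H^*\otimes\cO_A$ dual to evaluation. It is a vector bundle on $U$. We say that a smooth connected projective curve $\Gamma\subset U$ is a \emph{$\mu$-curve} if every nonzero subbundle of $Q|_\Gamma$ has slope at most $\mu\deg(L|_\Gamma)$. Since $\det Q|_\Gamma=L|_\Gamma$, this forces $\mu>0$.

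\begin{Pro}\label{slope}
If there is a $\mu$-curve, then $2q\leq(1+\mu)n$.
\end{Pro}

\begin{Pro}\label{curve}
Put $\tau=h$ if $P$ satisfies condition b) of Theorem \ref{odd}, and $\tau=\min\{\ell,7\}$ otherwise. Then there is a $\mu$-curve for every $\mu>1/(\tau-1)$.
\end{Pro}

\begin{proof}[Proof of Theorem \ref{odd}]
If $P$ is not a Prym--Tyurin variety of exponent $q$, then $h\geq\ell$ by Proposition \ref{dual}. The two propositions give $n\geq2q(1-1/\tau)$. This contradicts the hypothesis in each of the three cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slope}]
We restrict all bundles to the curve $\Gamma$ and divide all degrees by $\deg(L|_\Gamma)$. The bundle $\cF$ is semistable of degree $0$. Since $\Gamma$ misses the support of $R^1(\varepsilon)$, formula \eqref{GRR} gives $\deg V=-q$. In particular $n>0$, and $G=\cF/V$ has rank $n$ and degree $q$. Let $x_1,\dots,x_n$ be the Harder--Narasimhan slopes of $G$ and $-y_1,\dots,-y_n$ those of $V$, each repeated according to its rank. Then
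\[
x_j\geq0,\qquad y_j\geq0,\qquad \sum x_j=\sum y_j=q.
\]
We write $G^{>a}$ and $V^{>a}$ for the steps of the filtrations formed by the slopes greater than $a$.

The kernel of the evaluation map $H\otimes L^{-1}\to\cO_\Gamma$ is $M=Q^*\otimes L^{-1}$. All its slopes are at least $-\nu$, where $\nu=1+\mu$. The maps of Lemma \ref{projector} form a homomorphism
\[
\Pi:H\otimes L^{-1}\otimes\cF\longrightarrow V,
\]
which on $H\otimes L^{-1}\otimes V$ is evaluation tensored with the identity. Therefore $\Pi$ induces a map $M\otimes G\to V$. A tensor product of semistable bundles is semistable, so this map sends $M\otimes G^{>a}$ into $V^{>a-\nu}$.

Let $\cF_a\subset\cF$ be the inverse image of $G^{>a}$. We have just seen that $\Pi$ induces a homomorphism $\cF_a\to V/V^{>a-\nu}$. On $V$ it is the quotient map, so it is surjective. Its kernel is a subsheaf of $\cF$ of degree $\deg G^{>a}+\deg V^{>a-\nu}$, and this degree cannot be positive. Thus
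\[
\sum_{x_j>a}x_j\ \leq\sum_{y_j<\nu-a}y_j\qquad\text{for all }a\geq0 .
\]
Taking $a=0$ shows that every $y_j$ is less than $\nu$. Integrating over $a\geq0$ then gives $\sum x_j^2\leq\sum y_j(\nu-y_j)$. By the Cauchy--Schwarz inequality,
\[
\nu q\geq\sum x_j^2+\sum y_j^2\geq 2q^2/n.\qedhere
\]
\end{proof}

Proposition \ref{curve} is a statement about the stability of a syzygy sheaf. For a globally generated line bundle on a simple abelian variety, stability was proved by Caucci and Lahoz \cite{CL}. Here $L$ may have base points and $A$ need not be simple, and we shall have to choose the polarization with which slopes are measured.

We look for $\Gamma$ in a general translate of the factor $A_0$ of \eqref{decomposition}. Therefore, for the rest of the section, we replace $(A,L)$ by $(A_0,L_0)$. This does not change $h$, and $A_0$ satisfies condition b) if $P$ does. Now the base locus has codimension at least two, so $Q$ is torsion free.

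To a class $N\in NS(A)\otimes\mathbb R$ we attach the operator $\phi_L^{-1}\phi_N$ on the tangent space $T_0A$. This identifies $NS(A)\otimes\mathbb R$ with the space $\mathcal S$ of the elements of $\operatorname{End}(A)\otimes\mathbb R$ which are self-adjoint for the hermitian form of $L$ \cite[Section 5.2]{BL}. Nef classes correspond to operators $\geq0$, ample classes to operators $>0$, and $L$ to the identity. If $N$ has operator $b$ and an ample class $\omega$ has operator $c^{-1}$, then
\begin{equation}\label{trace}
\frac{(N\cdot\omega^{\dim A-1})}{(L\cdot\omega^{\dim A-1})}=\frac{\tr(cb)}{\tr(c)} .
\end{equation}

The theta group of $L$ acts on $L^{-1}$ and on $H^*\otimes\cO_A$, covering the translations by $\ker\phi_L$, and the inclusion $L^{-1}\subset H^*\otimes\cO_A$ is equivariant. A saturated subsheaf $W\subset H^*\otimes\cO_A$ will be called \emph{admissible} if it contains $L^{-1}$ and is stable under the theta group. Let $m_W$ be its rank and $b_W$ the operator of $(\det W)^{-1}$. For $a\in A$ we regard the translate $t_a^*W$ as a subsheaf of $H^*\otimes\cO_A$. It is again stable under the theta group.

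\begin{Lem}\label{admissible}
Let $W$ and $W'$ be admissible.

a) We have $b_W\geq0$. Moreover $b_W$ is an endomorphism of $A$, and it acts on $\ker\phi_L$ as multiplication by $m_W$.

b) If $b_W$ vanishes on an abelian subvariety $Z$, then $t_a^*W=W$ for all $a\in Z$.

c) The intersection $W\cap W'$ and the saturation $W\vee W'$ of $W+W'$ are admissible, and $b_{W\cap W'}+b_{W\vee W'}\leq b_W+b_{W'}$.
\end{Lem}

\begin{proof}
The subsheaf $W$ is determined by a rational map to a Grassmannian, whose Pl\"ucker coordinates are sections of $(\det W)^{-1}$. So this bundle is effective and $b_W\geq0$. If it is numerically trivial on the cosets of $Z$, then the rational map is constant on them, which proves b).

The scalars in the theta group act trivially on $(\det W)^{-1}\otimes L^{-m_W}$. This bundle therefore descends to $A/\ker\phi_L$, that is, it equals $\phi_L^*N$ for a line bundle $N$ on $\widehat A$. Then $b_W=m_W+\phi_N\phi_L$, which completes a).

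For c) we use the exact sequence $0\to W\cap W'\to W\oplus W'\to W+W'\to0$ and the fact that saturation adds an effective divisor to the determinant.
\end{proof}

For an admissible $W$ define
\[
\xi_W=b_W-\frac{\tau-m_W}{\tau-1}\ \in\mathcal S .
\]
We always have $\xi_W\geq-1$, and $\xi_W\geq0$ if $m_W=1$ or $m_W\geq\tau$. In the next proof, the use of sums, intersections and translates is borrowed from the isoperimetric method in additive combinatorics \cite{Ham}.

\begin{Lem}\label{negative}
No finite sum of operators $\xi_W$ is negative definite.
\end{Lem}

\begin{proof}
Suppose the contrary. By repeating the terms we get a list $W_1,\dots,W_s$ with $\sum\xi_{W_j}<-h$. Among the lists of length $s$ with this property, call \emph{maximal} those for which $\sum m_{W_j}^2$ is largest. A maximal list is totally ordered by inclusion. Otherwise we could replace two incomparable members $W,W'$ by $W\cap W'$ and $W\vee W'$. This preserves the sum of the ranks, keeps the inequality by Lemma \ref{admissible} c), and increases the sum of the squares. In particular, two members of a maximal list of the same rank are equal.

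Fix a maximal list. Delete the members of rank $1$ or of rank at least $\tau$. Delete also the members which occur only once; there are at most $h$ of these. The remaining sum is still negative definite. So we obtain a nonempty set of ranks $I\subset\{2,\dots,\tau-1\}$ and multiplicities $\lambda_m\geq2$ with
\begin{equation}\label{chain}
\sum_{m\in I}\lambda_mb_m<\sigma:=\sum_{m\in I}\lambda_m\frac{\tau-m}{\tau-1},
\end{equation}
where $b_m$ is the operator of the member of rank $m$.

\emph{Case $\tau=\min\{\ell,7\}$.} Let $\beta_m$ be the largest eigenvalue of $b_m$. Choose a prime $r$ dividing $h$; then $r\geq\ell\geq\tau$. By Lemma \ref{admissible} a), $m$ is an eigenvalue of $b_m$ on the $r$-torsion of $A$. So the characteristic polynomial of $b_m$ on $H_1(A,\mathbb Z)$ has a monic irreducible factor $f$ such that $r$ divides $f(m)$. The roots of $f$ lie in $[0,\beta_m]$.

By Kronecker's theorem, an algebraic integer whose conjugates all lie in $[0,4]$ is conjugate to $2+2\cos(2\pi/j)$ for some positive integer $j$. Hence, if $\beta_m<3$, then $f$ is one of
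\[
X,\qquad X-1,\qquad X-2,\qquad X^2-3X+1 .
\]
As $2\leq m<r$, the first two are impossible and the third requires $m=2$. Thus $\beta_2\geq2$, and $\beta_m\geq(3+\sqrt5)/2>13/5$ for $m\geq3$. The last polynomial takes the values $1$ and $5$ at $3$ and $4$, so for $\tau=7$ we have in addition $\beta_3,\beta_4\geq3$.

Since all the $b_m$ are $\geq0$, \eqref{chain} gives $\lambda_m<\sigma/\beta_m$. Substituting this in the definition of $\sigma$, we find
\[
1<\sum_{m\in I}\frac{\tau-m}{(\tau-1)\beta_m}.
\]
For $\tau\leq5$ the right hand side is at most $(\tau-2)/4<1$. For $\tau=7$ it is at most
\[
\frac16\Big(\frac52+\frac43+1+\frac{10}{13}+\frac5{13}\Big)=\frac{467}{468}<1 .
\]
This is a contradiction.

\emph{Case $\tau=h$, under condition b).} Let $W$ be the largest remaining member. It is not invariant under all translations, since the only constant subsheaf containing $L^{-1}$ is $H^*\otimes\cO_A$, while $m_W<h$. So there is a simple abelian subvariety $Z$ under which $W$ is not invariant.

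We claim that no $b_m$ vanishes on $Z$. Suppose that $b_{W'}$ does, for a remaining member $W'\subset W$. For $a\in Z$, Lemma \ref{admissible} b) gives
\[
L^{-1}\subset W'=t_a^*W'\subset t_a^*W .
\]
So $t_a^*W$ is admissible, with the same rank and operator as $W$. In the maximal list, replace one copy of $W$ by $t_a^*W$. The new list is maximal and still contains $W$. Hence $t_a^*W=W$ for all $a\in Z$, against the choice of $Z$.

By condition b), every endomorphism of $A$ preserves $Z$. So each $b_m$ restricts to an isogeny of $Z$. Its eigenvalues on $T_0Z$ are positive and their product is at least $1$, so their mean is at least $1$. Taking traces on $T_0Z$ in \eqref{chain} gives $\sum\lambda_m<\sigma$, which contradicts the definition of $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
By Lemma \ref{negative} and rational approximation of the coefficients, the convex hull of the $\xi_W$ misses the open cone of negative definite operators in $\mathcal S$. Separating the two sets, we find a nonzero $c_0\in\mathcal S$ such that $\tr(c_0\xi_W)\geq0$ for all admissible $W$ and $\tr(c_0b)\geq0$ for all $b\geq0$ in $\mathcal S$. The spectral projectors of $c_0$ are polynomials in $c_0$, so they lie in $\mathcal S$; it follows that $c_0\geq0$. We normalize so that $\tr c_0=1$.

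Let $\kappa=\mu-1/(\tau-1)>0$. Choose a rational $c\in\mathcal S$ with $c>c_0$ and $\tr c<1+\kappa$. We measure degrees with the ample rational class $\omega$ whose operator is $c^{-1}$, normalized so that $\deg L=1$. The maximal destabilizing subsheaf of $Q$ is saturated, and by uniqueness it is stable under the theta group. So it equals $W/L^{-1}$ for an admissible $W$ of some rank $m\geq2$. By \eqref{trace} its degree is $1-\tr(cb_W)/\tr c$. If $m\geq\tau$, this is at most $1\leq(m-1)/(\tau-1)$. If $m<\tau$, then $\tr(cb_W)\geq\tr(c_0b_W)\geq(\tau-m)/(\tau-1)$, and the degree is at most
\[
1-\frac{\tau-m}{(1+\kappa)(\tau-1)}\leq\frac{m-1}{\tau-1}+\kappa .
\]
In both cases the slope of $W/L^{-1}$ is at most $\mu$.

If $\dim A=1$ we take $\Gamma=A$. Otherwise let $\Gamma$ be a general complete intersection curve of sufficiently high multiples of $\omega$. It misses the base locus. By the Mehta--Ramanathan theorem \cite[Theorem 7.2.1]{HL}, the Harder--Narasimhan filtration of $Q$ restricts to that of $Q|_\Gamma$. So $\Gamma$ is a $\mu$-curve.
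\end{proof}

\section{Examples}

Both examples start from the correspondence on a fibre product over $\PP^1$ which is used in \cite{CLRR2} to realize products of Jacobians as Prym--Tyurin varieties. For hyperelliptic curves it goes back to Mumford \cite{Mum}.

\medskip
{\bf Correspondences attaining the bound.} We prove Theorem \ref{sharp}. Write $q=\ell m$, and let $E$ be an elliptic curve with a map $E\to\PP^1$ of degree $q$. If $m=1$ put $X=\PP^1$. If $m>1$ let $X$ be an elliptic curve not isogenous to $E$. Choose a map $X\to\PP^1$ of degree $m$ so that the two branch loci are disjoint. Then
\[
C=E\times_{\PP^1}X\subset E\times X
\]
is a smooth ample divisor, and hence connected. The projections $f_1:C\to E$ and $f_2:C\to X$ have degrees $m$ and $q$.

Let $D_0$ be the closure of the set of pairs $(x,y)$ in a common unramified fibre of $C\to\PP^1$ with $f_1(x)\neq f_1(y)$ and $f_2(x)\neq f_2(y)$; it is empty if $m=1$. Near any point of $C$ one of the two projections is injective, so $D_0$ has no fixed points. For general $x$, the divisor $D_0(x)+f_1^*f_1(x)+f_2^*f_2(x)-x$ is a fibre of $C\to\PP^1$. Hence the endomorphism $\gamma_0$ induced by $D_0$ satisfies
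\begin{equation}\label{product}
1-\gamma_0=f_1^*f_{1*}+f_2^*f_{2*}.
\end{equation}
The maps $f_{1*}f_2^*$ and $f_{2*}f_1^*$ send points to fibres over $\PP^1$, so they vanish on the Jacobians.

Take general points $a_1,\dots,a_{\ell-1}\in E$, and let $D_j$ be the divisor defined by the equation $f_1(x)+f_1(y)=a_j$ in the group $E$. It is symmetric, it induces $-f_1^*f_{1*}$, and it has $4m$ simple fixed points, given by $2f_1(x)=a_j$. Put
\[
D=D_0+D_1+\dots+D_{\ell-1}.
\]
Then $1-\gamma=\ell f_1^*f_{1*}+f_2^*f_{2*}$, and so $(1-\gamma)^2=q(1-\gamma)$, which is \eqref{quadratic}. We have
\[
n=2m(\ell-1)=2q(1-1/\ell).
\]
The fibre of $f_1$ over a point $a$ with $2a=a_1$ is a clique of $m$ points.

The variety $P$ is the image of $f_1^*+f_2^*:E\times JX\to J$, so it satisfies condition b). This map is injective, because $H_1(C,\mathbb Z)\to H_1(E\times X,\mathbb Z)$ is surjective by the Lefschetz theorem. The induced polarization is the product of $f_{1*}f_1^*=m$ on $E$ and $f_{2*}f_2^*=q$ on $JX$. For $m=1$ it is principal, so it is not $q$ times a principal polarization. For $m>1$ it has type $(m,q)$ with $m<q$, so it is not a multiple of a principal polarization at all. This proves Theorem \ref{sharp}. \qed

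\medskip
{\bf Coverings with common branch points.} Let $X_1,X_2$ be curves of positive genus with simply branched maps to $\PP^1$ of degree $q$. Suppose that these maps have exactly $n$ branch points in common, where $2\leq n<q$. The fibre product has $n$ nodes; let $C$ be its normalization. The monodromy group of $C\to\PP^1$ lies in $S_q\times S_q$ and surjects onto both factors. A branch point of the first map alone contributes a transposition in $S_q\times\{1\}$. So the group is all of $S_q\times S_q$, and $C$ is connected.

Define $D=D_0$ as before. Formula \eqref{product} still holds, and it gives \eqref{quadratic} because both projections now have degree $q$. The fixed points lie over the nodes. In local coordinates a node is $s_1^2=s_2^2$, and on each of the two branches $s_2=\pm s_1$ the correspondence is $s_1\mapsto-s_1$. So each node gives two simple fixed points. Points on different branches and in the same fibre share a coordinate, so these two fixed points do not correspond to each other.

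Thus $D$ has $2n$ fixed points and no clique of more than one point, and neither Kanev's criterion nor Ortega's applies. By Theorem \ref{main}, $P=f_1^*JX_1+f_2^*JX_2$ is a Prym--Tyurin variety of exponent $q$ for $C$.

\end{document}
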